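\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\tr}{\mathrm{Tr}\,}
\newcommand{\mKK}{m_{\rm KK}}

\title{SU(5) aGUT: a complete ultraviolet fixed point\\ with three generations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimal five-dimensional SU(5) model of asymptotic grand unification has an ultraviolet fixed point for its gauge coupling, but it has been discarded because of its Yukawa sector. We show that, with no new fields, it has a fixed point for all bulk couplings: gauge, Yukawa matrices and Higgs quartic. We work at one loop, in the Kaluza--Klein scheme in which the model was formulated. A fixed point with a positive and attractive quartic exists only for three bulk generations, and it is unique up to symmetries of the flow. There, one singlet Yukawa coupling is interacting and all the others are asymptotically free. We prove that it can be reached from the Standard Model couplings, with arbitrary flavour mixing and with a positive quartic at all scales, for compactification scales as low as a few TeV. The singlet coupling is confined to a narrow window, outside which the flow has a Landau pole.
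\end{abstract}

\section{Introduction}

The couplings of the Standard Model (SM) depend on the energy at which they are measured, and the three gauge couplings draw closer as the energy grows. Traditional grand unified theories, starting with SU(5) \cite{GG}, make them meet at a finite scale. In an asymptotic grand unified theory (aGUT), they share an ultraviolet (UV) fixed point instead. One compact extra dimension is enough for this \cite{DDG}. Above the Kaluza--Klein (KK) scale $\mKK$, the 't~Hooft coupling $\tilde\alpha=(\mu/\mKK)\,g^2/4\pi$ of the bulk gauge group obeys
\begin{equation}\label{eq:gauge}
2\pi\frac{d\tilde\alpha}{d\ln\mu}=2\pi\tilde\alpha+b_5\,\tilde\alpha^2\,,\qquad
\tilde\alpha_*=-\frac{2\pi}{b_5}\,,
\end{equation}
and it tends to $\tilde\alpha_*$ whenever $b_5<0$.

The first explicit model was built on SU(5) in Refs.~\cite{CCCD,PoS}. It conserves baryon number, contains a Dark Matter candidate, and has $b_5<0$ for $n_g\le3$ bulk generations. The gauge coupling, however, is only one of the couplings that run with a power law. Ref.~\cite{CCCD} found no fixed point with all Yukawa couplings interacting, and found asymptotically free bulk Yukawas for $\mKK\gtrsim3\times10^5$~TeV. Later classifications removed SU(5) from the list of complete aGUTs because of its Yukawa sector \cite{Class,Stab,Lepto}, and retained models based on SU(6) and SU(8). Other routes use supersymmetry with $E_6$ \cite{E6}, or asymptotically free Yukawas with SO(10) \cite{SO10}. Recently, Ref.~\cite{Ren} stressed that the scalar quartics must also reach a fixed point, and gave general one-loop conditions. To our knowledge, no non-supersymmetric aGUT with three bulk generations has been shown to connect the SM couplings to a fixed point of all its bulk couplings, quartic included.

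In this paper we show that the original SU(5) model does so. Making all Yukawas asymptotically free is not enough, because the quartic then has a Landau pole. The pole disappears if one Yukawa coupling of a gauge singlet, already part of the model, stays proportional to the gauge coupling. The use of such a Yukawa coupling to tame a quartic is an old idea in four-dimensional asymptotically free theories \cite{CEL,Chang}; see Ref.~\cite{GISS} for a modern account. Our contributions are the fixed point of this model, its uniqueness, and a proof that an explicit region containing the SM flows to it. All statements refer to the one-loop bulk equations, whose limitations are discussed in Section~\ref{sec:concl}.

\section{Minimal SU(5) aGUT and its bulk running}

The model \cite{CCCD,PoS} lives on $S^1/\mathbb Z_2\times\mathbb Z_2'$, where $\mathbb Z_2$ breaks SU(5) to the SM group. It has one bulk scalar $\phi$ in the $\mathbf 5$, with potential $\lambda(\phi^\dagger\phi)^2$. Its bulk fermions form the antisymmetric powers $\chi_k\in\Lambda^k\mathbb C^5$, $k=0,\dots,5$, listed in Table~\ref{tab}. A component with $n_c$ colour and $n_w$ weak indices has left-handed parities $\big({-}(-1)^{n_w},(-1)^k\big)$, baryon number $\frac12-\frac{n_c}6$ and lepton number $\frac{n_c-1}2$.\footnote{Thus $\chi_0$ has parities $(-,+)$. Up to charge conjugation, it is the $(+,-)$ singlet of Ref.~\cite{PoS}.} There are $n_g$ copies of $\chi_1,\dots,\chi_4$, and the number of singlets is immaterial. The gauge coefficient is
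\begin{equation}
\kappa\equiv-b_5=\frac{52-16\,n_g}{3}=12,\ \frac{20}3,\ \frac43\qquad\text{for}\quad n_g=1,\ 2,\ 3\,.
\end{equation}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l||c|c|c|c|c|c|}
\hline
Field & $\chi_0$ & $\chi_1$ & $\chi_2$ & $\chi_3$ & $\chi_4$ & $\chi_5$\\ \hline
Name in Ref.~\cite{PoS} & $\psi_1'$ & $\psi_5$ & $\psi_{10}$ & $\psi_{\overline{10}}$ & $\psi_{\overline5}$ & $\psi_1$\\
Zero modes & -- & $b_R$ & $q_L$ & $t_R,\ \tau_R$ & $l_L$ & $N$\\
Indalo states (no zero mode) & $\mathcal S$ & $L^c$ & $T^c,\ \mathcal T^c$ & $Q^c$ & $B^c$ & --\\
Casimir $C_k$ & $0$ & $12/5$ & $18/5$ & $18/5$ & $12/5$ & $0$\\ \hline
\end{tabular}
\caption{Bulk fermions, ordered by their number of antisymmetric SU(5) indices.}\label{tab}
\end{table}

Let $a_i^\dagger$ be the fermionic creation operator that adds an index $i$, as in the oscillator description of SO(10) spinors \cite{MS}. The bulk Yukawa interactions then form a chain,
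\begin{equation}\label{eq:L}
\mathcal L_{\rm Yuk}=-\sum_{k=0}^4\bar\chi_{k+1}\,Y_k\,\phi^i a_i^\dagger\,\chi_k+\text{h.c.}
\end{equation}
Any other Yukawa term is odd under one of the parities. We use four-dimensional normalisation for all couplings. The flavour matrices $Y_1,Y_2,Y_3,Y_4$ are the down, up, charged lepton and neutrino Yukawas, up to Hermitian conjugation. The matrix $Y_0$ couples the singlet $\mathcal S$. It conserves baryon and lepton numbers, and it gives no coupling among zero modes alone.

We adopt the scheme of Refs.~\cite{CCCD,Class}, familiar from universal extra dimensions \cite{UED}. Each complete KK level contributes the one-loop beta function of a four-dimensional theory with the bulk field content. In it, $A_5$ is a real adjoint scalar whose couplings are fixed by $g$. Each bulk coupling $X$ then obeys $16\pi^2\,dX/d\ln\mu=(\mu/\mKK)\,\beta_X$, with $\beta_g=-\kappa g^3$.

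For Dirac fermions coupled to real scalars through $-\bar\chi_LM^a\chi_R\,\varphi_a+\text{h.c.}$, the general result \cite{MV} reads
\begin{align}
\beta_{M^a}={}&\tfrac12\big(M^bM^{b\dagger}M^a+M^aM^{b\dagger}M^b\big)+2M^bM^{a\dagger}M^b\nonumber\\
&+M^b\,\tr\big(M^{b\dagger}M^a+M^{a\dagger}M^b\big)-3g^2\{C,M^a\}\,,\label{eq:MV}
\end{align}
where $C$ is the fermion Casimir. The loops of $\phi$ are evaluated with the following identities on $\Lambda^k\mathbb C^5$, summed over $j$:
\[
a_j^\dagger a_j=k\,,\quad a_ja_j^\dagger=5-k\,,\quad a_j^\dagger a_i^\dagger a_j=-k\,a_i^\dagger\,,\quad a_ja_i^\dagger a_j^\dagger=-(4-k)\,a_i^\dagger\,,
\]
together with $\tr a_ia_i^\dagger=\binom4k$ at fixed $i$. In $\beta_{Y_k}$, the first term of Eq.~\eqref{eq:MV} gives $3Y_kY_k^\dagger Y_k$, plus the neighbours $Y_{k-1}$ and $Y_{k+1}$ with weights $k/2$ and $(4-k)/2$. The second, vertex, term gives the same neighbours with weights $-2k$ and $-2(4-k)$.

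For $A_5$ one has $M^A=igt^A$, with $t^A$ the generators. Gauge invariance implies $2t^AM^at^A=\{C,M^a\}-C_1M^a$, so $A_5$ adds $g^2\big(C_1M^a-\frac12\{C,M^a\}\big)$. Altogether,
\begin{align}
\beta_{Y_k}={}&3Y_kY_k^\dagger Y_k-\tfrac32k\,Y_kY_{k-1}Y_{k-1}^\dagger-\tfrac32(4-k)\,Y_{k+1}^\dagger Y_{k+1}Y_k+(\Sigma-d_k)\,g^2\,Y_k\,,\label{eq:betaY}\\
d_k={}&\tfrac72(C_k+C_{k+1})-C_1=6,\ \tfrac{93}5,\ \tfrac{114}5,\ \tfrac{93}5,\ 6\,,\nonumber
\end{align}
where, in terms of the ratios $y_k=Y_k/g$,
\begin{equation}
\Sigma=2\sum_k\binom4k\tr y_k^\dagger y_k\,,\qquad H=4\sum_k\binom4k\tr(y_k^\dagger y_k)^2\,.
\end{equation}

For one generation, Eq.~\eqref{eq:betaY} agrees with Eqs.~(4.5)--(4.8) of the arXiv version of Ref.~\cite{CCCD}, except for the terms that link neighbouring couplings. We find $5$, $\frac{15}2$, $\frac12$ and $2$ where that paper has $13$, $\frac{39}2$, $\frac92$ and $18$. The difference is exactly the sign of the vertex term. Our sign follows from the anticommutation of the $a_i^\dagger$. The same computation with two indices instead of five gives the known SM structure $\frac32(Y_u^\dagger Y_u-Y_d^\dagger Y_d)$. The location of the fixed point below does not depend on these four numbers.

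The quartic follows from the one-loop potential in the Landau gauge,
\[
\beta_\lambda|\phi|^4=\tfrac12\,\mathrm{STr}\,\mathcal M^4+4\lambda g^2(\Sigma-3C_1)|\phi|^4\,.
\]
In units of $|\phi|^2$, the scalars have squared masses $6\lambda$ (once) and $2\lambda$ (nine times). The gauge fields have $g^2/2$ (eight times) and $4g^2/5$ (once), each with four degrees of freedom including $A_5$. Since $(\phi^ia_i^\dagger)^2=0$, the Dirac fermions have as squared masses the eigenvalues of $Y_k^\dagger Y_k$, each $2\binom4k$ times. Hence
\begin{equation}\label{eq:betal}
\beta_\lambda=36\lambda^2+\Big(4\Sigma-\frac{144}5\Big)g^2\lambda+\Big(\frac{132}{25}-H\Big)g^4\,.
\end{equation}

The equations become autonomous in the variables $y_k$, $\ell=\lambda/g^2$ and
\[
\sigma=\int\frac{\tilde\alpha}{2\pi}\,d\ln\mu=\frac1\kappa\ln\Big[1+\frac{\kappa\,\tilde\alpha(\mKK)}{2\pi}\Big(\frac\mu{\mKK}-1\Big)\Big].
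\]
A divergence at finite $\sigma$ is a Landau pole at finite $\mu$. With a prime for $d/d\sigma$, we have $2y_k'=\beta_{Y_k}/g^3+\kappa y_k$ and
\begin{equation}\label{eq:l}
2\ell'=36\ell^2+\Big(4\Sigma-\frac{144}5+2\kappa\Big)\ell+\frac{132}{25}-H\,.
\end{equation}
The flow is invariant under flavour rotations and under the reflection $y_k\to y_{4-k}^\dagger$.

Flavour mixing can be treated exactly. Solutions are analytic in $\sigma$, so the eigenvalues and eigenvectors of $y_k^\dagger y_k$ can be chosen analytic \cite{Kato}. If $y_k^\dagger y_kv=xv$ and $y_kv=\sqrt x\,u$, with $u$ and $v$ unit vectors, Eq.~\eqref{eq:betaY} gives
\begin{equation}\label{eq:x}
x'=x\,(3x+\Sigma-d_k+\kappa-\theta)\,,\qquad
\theta=\tfrac32k\,|y_{k-1}^\dagger v|^2+\tfrac32(4-k)\,|y_{k+1}u|^2\ge0\,.
\end{equation}
All the mixing angles are contained in $\theta$. Eigenvalues ordered by size are continuous and piecewise analytic, and they satisfy Eq.~\eqref{eq:x} with right derivatives.

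\section{The fixed point and the number of generations}

We look for a fixed point where the potential is stable and the Higgs mass is not dictated by the UV. This requires $\ell>0$ and $\partial\ell'/\partial\ell<0$.

\medskip\noindent\textbf{Result 1.} \emph{Such a fixed point exists if and only if $n_g=3$. It is unique up to flavour rotations and the reflection. It has $y_1=y_2=y_3=y_4=0$, while $y_0^\dagger y_0$ has a single non-zero eigenvalue $s_*$, with}
\begin{equation}\label{eq:FP}
\tilde\alpha_*=\frac{3\pi}2\,,\qquad s_*=\frac{14}{15}\,,\qquad \ell_*=\frac{35-2\sqrt{79}}{135}\simeq0.128\,.
\end{equation}

To prove this, note from Eq.~\eqref{eq:l} that the two conditions on $\ell$ imply $\Sigma<\frac{36}5-\frac\kappa2$. Suppose that one of $y_1,y_2,y_3$ is non-zero, and let $x>0$ be a corresponding eigenvalue. Then $\Sigma\ge8x$, and Eq.~\eqref{eq:x} gives $3x\ge\frac{93}5-\kappa-\Sigma$. Hence $\Sigma\ge\frac8{11}\big(\frac{93}5-\kappa\big)$. This exceeds the previous bound by $\frac{348}{55}-\frac5{22}\kappa>0$, a contradiction. Therefore $y_1=y_2=y_3=0$.

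The singlet eigenvalues now have $\theta=0$, and every non-zero one satisfies $3x+\Sigma=6-\kappa$. For $n_g\le2$ the right-hand side is negative, so all Yukawas vanish. But with vanishing Yukawas, the discriminant of Eq.~\eqref{eq:l} is
\begin{equation}\label{eq:D0}
\Delta_0=\Big(\frac{144}5-2\kappa\Big)^2-\frac{19008}{25}<0\qquad\text{for}\quad n_g=1,2,3\,,
\end{equation}
and there is no real root. We are left with $n_g=3$ and $n\ge1$ non-zero eigenvalues in $y_0$ and $y_4$ together, all equal to $x_n=14/(9+6n)$. The discriminant becomes
\[
\Delta_n=\Big(\frac{392}{15}-8nx_n\Big)^2-144\Big(\frac{132}{25}-4nx_n^2\Big),\qquad
\Delta_1=\frac{20224}{225}\,,\quad\Delta_2=-\frac{2048}{225}\,.
\]
For $n\ge2$, $nx_n$ increases while staying below $7/3$, and $nx_n^2$ decreases. Hence $\Delta_n\le\Delta_2<0$, and only $n=1$ survives. In that case
\begin{equation}\label{eq:roots}
2\ell'=36\ell^2-\frac{56}3\ell+\frac{404}{225}=36(\ell-\ell_*)(\ell-\ell_+)\,,\qquad\ell_+=\frac{35+2\sqrt{79}}{135}\simeq0.391\,.
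\end{equation}
The lower root is positive and attractive, which completes the proof.

Eq.~\eqref{eq:D0} has a further consequence. If all $y_k$ tend to zero, then at large $\sigma$ we have $\ell'\ge c_0(1+\ell^2)$ for some $c_0>0$, and $\ell$ diverges at finite $\sigma$. Thus \emph{any solution with all bulk Yukawas asymptotically free has a Landau pole in the quartic}. This includes the solutions proposed in Ref.~\cite{CCCD}.

At the fixed point \eqref{eq:FP}, instead, $\Sigma=\frac{28}{15}$ is smaller than every $d_k-\kappa$. By Eq.~\eqref{eq:x}, all the vanishing eigenvalues are attractive, and $s$ is the only repulsive direction. We therefore expect one relation among the couplings at $\mKK$.

\section{Running from the Standard Model to the fixed point}

The top Yukawa is large at the TeV scale, so a local analysis is not sufficient. From now on $n_g=3$. Let $r$ and $s$ be the largest eigenvalues of $y_2^\dagger y_2$ and $y_0^\dagger y_0$. All the remaining eigenvalues are collected in
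\[
\epsilon=\Sigma-12r-2s\ge0\,.
\]
A subscript $0$ on $r,s,\epsilon,\ell$ denotes the value at $\mu=\mKK$. We also write $p=\max(r-\frac13,0)$. Decimal numbers in the statement and its proof are exact.

\medskip\noindent\textbf{Result 2.} \emph{Take Yukawa matrices with arbitrary mixing angles and phases, such that $r_0\le0.7$ and $\epsilon_0\le0.004$.}
\begin{itemize}
\item[(a)] \emph{The flow has a Landau pole unless}
\begin{equation}\label{eq:window}
0.92-0.55\,r_0<s_0<0.95-0.5\,r_0\,.
\end{equation}
\item[(b)] \emph{Vary $s_0$, keeping the other singular values and all singular vectors fixed. There is a value in the window \eqref{eq:window} such that, for every}
\begin{equation}\label{eq:lrange}
\tfrac23\big[\max(r_0-\tfrac13,0)\big]^2<\ell_0\le0.3-0.25\,r_0\,,
\end{equation}
\emph{the solution exists for all $\mu\ge\mKK$, has $\lambda>0$ throughout, and tends to the fixed point: $(\tilde\alpha,r,\epsilon,s,\ell)\to(\tilde\alpha_*,0,0,s_*,\ell_*)$.}
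\end{itemize}

We first reduce the matrix equations. Each remaining eigenvalue is at most $\epsilon/2$. The largest eigenvalues of $y_1^\dagger y_1$ and $y_3^\dagger y_3$ add up to at most $\epsilon/8$. Hence $\theta\le3\epsilon/8$ for $r$, and $\theta\le3\epsilon/4$ for $s$. Eqs.~\eqref{eq:l} and \eqref{eq:x} then give
\begin{align}
r'&=r\big(15r+2s-\tfrac{322}{15}+\epsilon_r\big)\,,\qquad
s'=s\big(5s+12r-\tfrac{14}3+\epsilon_s\big)\,,\label{eq:rs}\\
\epsilon'&\le\epsilon\big(12r+2s+\tfrac52\epsilon-\tfrac{14}3\big)\,,\label{eq:e}\\
2\ell'&=36\ell^2+\big(48r+8s+4\epsilon-\tfrac{392}{15}\big)\ell+\tfrac{132}{25}-24r^2-4s^2-h\,,\label{eq:ll}
\end{align}
with $0\le\epsilon_r,\epsilon_s\le\epsilon$ and $0\le h\le\epsilon^2$. The Yukawa flow does not depend on $\ell$. For $q=s+cr$, with $c>0$ constant, Eq.~\eqref{eq:rs} implies
\begin{equation}\label{eq:q}
q'=5q\big(q-\tfrac{14}{15}\big)+\big[(12-8c)q-\tfrac{84}5c\big]r+3c(1+c)r^2+\eta\,,\qquad0\le\eta\le q\epsilon\,.
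\end{equation}
We apply this to $w=s+0.5\,r$ and $z=s+0.55\,r$. The window \eqref{eq:window} reads $z>0.92$ and $w<0.95$.

\paragraph{Above the window.} If $w\ge0.95$, Eq.~\eqref{eq:q} gives
\[
w'\ge5w\big(w-\tfrac{14}{15}\big)-0.8r+2.25r^2\ge5w\big(w-\tfrac{14}{15}\big)-\tfrac{16}{225}\,.
\]
The last expression equals $\frac{19}{240}-\frac{16}{225}>0$ at $w=0.95$ and grows quadratically. So $w$ increases, and the flow has a Landau pole.

\paragraph{Decay of the other Yukawas.} As long as $w\le0.95$, $r\le0.7$ and $\epsilon\le0.01$, we have $2s\le1.9-r$. Eqs.~\eqref{eq:rs} and \eqref{eq:e} then give
\begin{equation}\label{eq:rdecay}
r'\le-r(19.55-14r)\le-9.75\,r\,,\qquad
(\epsilon e^{r})'\le(14r^2-8.55r-2.74)\,\epsilon e^r\le-1.8\,\epsilon e^r\,.
\end{equation}
Since $0.004\,e^{0.7}<0.0081$, it follows that
\begin{equation}\label{eq:decay}
r\le r_0\,e^{-9.75\sigma}\,,\qquad\epsilon\le0.0081\,e^{-1.8\sigma}\,.
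\end{equation}
The conditions on $r$ and $\epsilon$ are therefore preserved, and Eq.~\eqref{eq:decay} holds for as long as $w\le0.95$.

\paragraph{Below the window.} If $z\le0.92$, then $w\le0.92$, and by the first step $w$ has never reached $0.95$. So Eq.~\eqref{eq:decay} applies, and Eq.~\eqref{eq:q} gives
\[
z'\le-0.05\,z+(-2.248+2.5575\,r)\,r\le-0.05\,z\,.
\]
Thus $z$ keeps decreasing and all Yukawa ratios tend to zero. The quartic then has a Landau pole, as shown in the previous section. This proves (a).

\paragraph{The critical trajectory.} We use a standard shooting argument. Let $s_0$ range over the closure of the window, an interval of positive length. Consider the values for which the Yukawa flow reaches $w>0.95$, and those for which it reaches $z<0.92$. Both sets are open in the interval, by continuous dependence on the initial data. They are disjoint, because neither region can be left once entered. Each contains one endpoint. As the interval is connected, some interior $s_0$ belongs to neither set. Its Yukawa trajectory is bounded, so it exists for all $\sigma$, and it satisfies Eq.~\eqref{eq:decay} and
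\begin{equation}\label{eq:strip}
0.535\le0.92-0.55\,r\le s\le0.95-0.5\,r\,.
\end{equation}

\paragraph{The quartic stays positive.} We show that $\ell$ cannot reach the curve $\ell=\frac23p^2$ from above. On this curve $0\le\ell<0.09<s$, so $8s\ell-4s^2$ decreases with $s$. Using the upper bound on $s$ in Eq.~\eqref{eq:ll}, and Eq.~\eqref{eq:rdecay} for $r'$, we obtain
\[
2\big(\ell-\tfrac23p^2\big)'\ge36\ell^2+(44r-18.54)\,\ell+1.669+3.8r-25r^2+\tfrac83\,p\,r\,(19.55-14r)\,.
\]
For $r\le\frac13$ we have $p=\ell=0$. The right-hand side is then concave in $r$, and larger than $0.157$ at both ends of the range. For $r=\frac13+p$, with $0<p\le\frac{11}{30}$, it is at least
\[
0.157+(0.36p-0.34p^2)+(16p^4-8p^3)\ge0.157-\tfrac{27}{256}>0\,.
\]
Hence $\ell>\frac23p^2\ge0$ for all $\sigma$.

\paragraph{The quartic stays bounded.} On the line $\ell=0.3-0.25\,r$, Eqs.~\eqref{eq:rs} and \eqref{eq:ll} give
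\[
2\big(\ell+\tfrac r4\big)'\le36\ell^2+(48r+8s-26.09)\,\ell+5.28-24r^2-4s^2+\tfrac r2\,(15r+2s-21.456)\,.
\]
The derivative of the right-hand side with respect to $s$ is $2.4-r-8s<0$. We may therefore insert $s=0.92-0.55\,r$, with the result
\[
2\big(\ell+\tfrac r4\big)'\le-0.48+6.61\,r-26.9\,r^2<-0.07\,.
\]
The line cannot be crossed from below, so $0<\ell\le0.3$ for all $\sigma$.

\paragraph{The limit.} By Eq.~\eqref{eq:decay}, $r$ and $\epsilon$ tend to zero, and $s'=s\,[5(s-s_*)+o(1)]$. If $|s-s_*|$ exceeded a fixed positive number at arbitrarily late times, $s$ would leave the strip \eqref{eq:strip}. Hence $s\to s_*$. Then $2\ell'=36(\ell-\ell_*)(\ell-\ell_+)+o(1)$, uniformly for $0<\ell\le0.3$. Since $0.3<\ell_+$, the first term drives $\ell$ towards $\ell_*$ throughout this range, and $\ell\to\ell_*$. Finally, $\tilde\alpha\to\tilde\alpha_*$ by Eq.~\eqref{eq:gauge}. This proves (b).

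\paragraph{Matching to the SM.} We match at tree level at $\mu=\mKK$. The bulk has a single gauge coupling, so the differences among the SM couplings come from kinetic terms on the SU(5)-breaking boundary:
\begin{equation}\label{eq:match}
\frac1{g_i^2}=\frac1{g^2}+\delta_i\,.
\end{equation}
The $\delta_i$ are all non-negative precisely when $g\ge g_3$, and we choose $g$ in this range. This differs from Ref.~\cite{CCCD}, which varied $g$ between $g_1$ and $g_3$. The $\delta_i$ become negligible as $1/g^2$ grows linearly with $\mu$, which is asymptotic unification. The Yukawa and quartic couplings are matched directly to the bulk ones.

Between the electroweak scale and the scale of order $10^{10}$~GeV where the SM quartic vanishes, the SM couplings satisfy \cite{SMrun}
\[
g_3<1.3\,,\quad y_t<1\,,\quad0<\lambda<0.15\,,\quad y_b<0.017\,,\quad y_\tau<0.011\,,\quad y_c<0.004\,,
\]
and the lighter fermions have Yukawas below $10^{-3}$. With $g^2=3$, for instance, these bounds give $r_0<\frac13$ and $0<\ell_0<0.05$. The charged fermions contribute less than $0.0012$ to $\epsilon_0$. The hypotheses of Result~2 then hold, provided the squares of the remaining singlet couplings add up to less than $0.004$. Hence \emph{for any $\mKK$ in this range, including the TeV scale, the SM couplings extend to a bulk trajectory that has a positive quartic and ends at the fixed point \eqref{eq:FP}}.

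The smallest choice, $g=g_3$, is also instructive. At a few TeV the rounded SM values are $g_3\simeq1.0$, $y_t\simeq0.82$ and $\lambda\simeq0.08$. They give $r_0\simeq0.67$ and $\ell_0\simeq0.08$, to be compared with the range $0.077\lesssim\ell_0\lesssim0.13$ of Eq.~\eqref{eq:lrange}. The lower margin is no larger than the rounding, but it opens quickly for $g>g_3$. For this choice, Eq.~\eqref{eq:window} fixes the largest singlet coupling to
\begin{equation}
0.74\lesssim Y_0(\mKK)/g\lesssim0.79\,.
\end{equation}

\section{Conclusions and outlook}\label{sec:concl}

The minimal SU(5) aGUT has a one-loop UV fixed point for all its bulk couplings, and this point can be reached from the SM with a positive quartic. The gauge coupling alone allows $n_g\le3$. Asking also for a positive and attractive quartic selects $n_g=3$ and exactly one interacting Yukawa coupling. The field content is unchanged, baryon number is conserved, and the lightest Indalo state remains stable. There is no conflict with earlier searches for a fully interacting fixed point, because here the charged fermion Yukawas are asymptotically free.

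The interacting coupling can belong to either singlet, since Result~2 also holds after the reflection. If it belongs to $\mathcal S$, this state mixes with the neutral Indalo lepton after electroweak symmetry breaking, and direct detection limits must be reconsidered. If it belongs to $N$, the coupling of $\mathcal S$ can be arbitrarily small, and light neutrinos require a boundary Majorana mass of the kind considered in Refs.~\cite{CCCD,Lepto}. We have not recomputed the relic density, nor the electroweak bounds \cite{EWPT} in the presence of the terms $\delta_i$.

Our results have three limitations. Firstly, they concern the bulk couplings, and we have not followed the running of boundary operators \cite{Ren}.

Secondly, power-law coefficients depend on the scheme \cite{Merger}. If one continues the four-dimensional beta functions and omits the $A_5$ loops, $\kappa$ becomes $\frac{13}6$. At vanishing Yukawas, Eq.~\eqref{eq:l} is then replaced by $2\ell'=36\ell^2-\frac{367}{15}\ell+\frac{99}{25}$, which has two positive roots. A complete fixed point with a positive quartic thus exists in both schemes. The need for an interacting singlet coupling, and its value, are specific to the KK scheme.

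Thirdly, the gauge fixed point itself is established only at one loop. The fermions have the same total index as 24 fundamentals, well beyond the range where Ref.~\cite{Merger} finds an ordered loop expansion. Whether it survives higher orders remains open. At the order used to classify aGUTs, however, SU(5) should be counted among the complete models, and other discarded candidates deserve to be tested for fixed points of the same type.

\end{document}
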